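\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\def\R{\mathbb R}\def\E{\mathbb E}\def\d{\mathrm d}\def\e{\mathrm e}
\def\Ent{\mathrm{Ent}}\def\Var{\mathrm{Var}}\def\Id{\mathrm{Id}}
\def\F{\mathscr F}\def\G{\mathscr G}\def\Y{\mathscr Y}\def\B{\mathscr B}
\def\vv{\varepsilon}\def\a{\mathbf a}
\DeclareMathOperator*{\Av}{Av}
\allowdisplaybreaks

\title{\bf Dimension-Free $\Phi$-Entropy and Log-Sobolev Inequalities for Interacting SDEs with Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The $\Phi$-entropy inequality is proved, with a constant independent of the number of components, for nonlinear systems of SDEs driven by independent stable-like processes and coupled by bounded interactions under a Dobrushin type condition. For stable noise the boundedness cannot be dropped. For tempered stable noise we obtain a dimension-free Poincar\'e inequality for unbounded interactions, and a dimension-free log-Sobolev inequality for interactions of small linear growth. At weak coupling the single-site drift need only be dissipative at large distances. An application to infinite systems is included.
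\end{abstract}

\section{Introduction}

Throughout, $\Phi\in C([0,\infty))\cap C^2((0,\infty))$ is a convex, non-affine function whose Bregman divergence
$$\Psi(u,v):=\Phi(u)-\Phi(v)-\Phi'(v)(u-v)$$
is jointly convex on $(0,\infty)^2$. The basic cases are $u\log u$ and $u^p$, $1<p\le2$. We write $\Ent^\Phi_\mu(f)=\mu(\Phi(f))-\Phi(\mu(f))$, and omit $\Phi$ when it is $u\log u$.

Consider $\d X_t=b(X_t)\d t+\d L_t$ on $\R^n$ with $-K_1\le\nabla b\le-K<0$. If $L$ is a Brownian motion, the Bakry--\'Emery theorem \cite{BE} gives the $\Phi$-entropy inequality for the invariant measure with a constant independent of $n$. This is what makes the inequality useful for systems with many components. If $L$ is $\alpha$-stable-like, Wang \cite{W1} proved the inequality when $K_1/K<1+\alpha/n$, a range which shrinks to $K_1=K$ as $n\to\infty$. The purpose of this paper is to obtain dimension-free inequalities for jump noise.

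Let $I$ be a finite set of sites and $E=(\R^d)^I$. Denote by $ze_i\in E$ the vector equal to $z$ at site $i$ and to $0$ elsewhere, and let $\|x\|_1=\sum_i|x_i|$. We study
\begin{equation}\label{SDE}\d X^i_t=b_i(X_t)\,\d t+\d L^i_t,\qquad i\in I,\end{equation}
where the $L^i$ are independent pure jump L\'evy processes on $\R^d$ whose L\'evy measure $\nu$ satisfies
\begin{equation}\label{N}\frac{\kappa_1\rho(|z|)}{|z|^{d+\alpha}}\le\frac{\nu(\d z)}{\d z}\le\frac{\kappa_2\rho(|z|)}{|z|^{d+\alpha}},\qquad \rho\text{ non-increasing},\quad \e^{-\beta r}\le\rho(r)\le1,\end{equation}
for some $\alpha\in(0,2)$ and $\kappa_1,\kappa_2,\beta>0$. This includes stable noise ($\rho=1$) and tempered stable noise ($\rho(r)=\e^{-\beta r}$).

For a non-negative $I\times I$ matrix $A$, let $\|A\|$ be the largest of its row and column sums. We assume that $b\in C^2(E;E)$ and that the following hold for all $x\in E$ and $z\in\R^d$.
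\begin{itemize}
\item[(A1)] $\langle\nabla_ib_i(x)z,z\rangle\ge-K_1|z|^2$, and $\langle b_i(x+ze_i)-b_i(x),z\rangle\le-K|z|^2$ whenever $|z|\ge D$. Here $K>0$ and $D\ge0$.
\item[(A2)] $\|\nabla_jb_i(x)\|\le J_{ij}$ for $i\ne j$, where $J_{ii}=0$, $\|J\|\le\gamma$ and $0<\gamma<K$.
\item[(A3)] For all $i,j$, $\|\nabla_jb_i(x)\|\le H_{ij}$ and $\sum_k\|\nabla_kb_i(x+ze_j)-\nabla_kb_i(x)\|\le H_{ij}(1\wedge|z|)$, where $\|H\|\le h$.
\item[(A4)] $|b_i(x+ze_j)-b_i(x)|\le J_{ij}(\ell+\vv|z|)$ for $i\ne j$, where $\ell,\vv\ge0$.
\end{itemize}
Condition (A2) is of Dobrushin type. Condition (A3) is a regularity assumption, and $h$ may be large. Condition (A4) only measures the growth of the interaction, since by (A2) it always holds with $\ell=0,\vv=1$. The model example is
\begin{equation}\label{EX}b_i(x)=a(x_i)+\sum_{j\ne i}c_{ij}V(x_i,x_j),\end{equation}
where $a,V$ have bounded first and second derivatives and $(|c_{ij}|)$ has bounded row and column sums. It covers both lattice and mean field systems. We distinguish two cases:
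$$\text{(I)}\ \ K_1/K<1+\alpha/d\ \text{ and }\ \vv=0;\qquad\qquad\text{(II)}\ \ \rho(r)=\e^{-\beta r}.$$
The first condition in (I) is that of \cite{W1}, but for a \emph{single} site. A constant is called \emph{uniform} if it depends only on $d,\alpha,\beta,\kappa_1,\kappa_2,K,K_1,D,\gamma,h,\ell$. In particular, it depends neither on $I$ nor on $\Phi$.

Let $P_t$ be the semigroup of \eqref{SDE}, and let $\B_b^+$ be the class of bounded, strictly positive measurable functions. For $\Lambda=\Psi$ or $\Lambda=\Upsilon$, where $\Upsilon(u,v):=(\sqrt u-\sqrt v)^2$, put
$$\Lambda_{i,z}f(x)=\Lambda\big(f(x+ze_i),f(x)\big),\qquad \Gamma_\Lambda f=\sum_{i\in I}\int_{\R^d}\Lambda_{i,z}f\,\nu(\d z).$$
For an invariant probability measure $\mu$, which in general is neither explicit nor reversible, we consider the $\Phi$-entropy inequality and the corresponding decay,
\begin{equation}\label{PE}\Ent^\Phi_\mu(f)\le C\mu(\Gamma_\Psi f),\qquad \Ent_\mu^\Phi(P_tf)\le\e^{-t/C}\Ent^\Phi_\mu(f),\qquad f\in\B_b^+,\ t\ge0.\end{equation}

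\begin{thm}\label{T1} Assume $D=0$ and {\rm(I)}. Then $P_t$ has a unique invariant probability measure $\mu$, and \eqref{PE} holds with a uniform constant $C$. Moreover,
\begin{equation}\label{SG}\Ent^\Phi_{P_T}(f):=P_T\Phi(f)-\Phi(P_Tf)\le CP_T\Gamma_\Psi f,\qquad T\ge1,\ f\in\B_b^+.\end{equation}
\end{thm}

For tempered noise, neither condition in (I) is needed. We also obtain the true log-Sobolev inequality
\begin{equation}\label{LS}\Ent_\mu(f)\le C\mu(\Gamma_\Upsilon f),\qquad f\in\B_b^+,\end{equation}
and hence hypercontractivity and decay of the relative entropy $\mathrm H$ for every initial law $\pi$:
\begin{equation}\label{HC}\|P_tf\|_{L^{2\exp(t/C)}(\mu)}\le\|f\|_{L^2(\mu)},\qquad \mathrm H(\pi P_t|\mu)\le\e^{-t/C}\,\mathrm H(\pi|\mu).\end{equation}

\begin{thm}\label{T2} Assume $D=0$ and {\rm(II)}. Then $P_t$ has a unique invariant probability measure $\mu$.
\begin{enumerate}
\item[$(1)$] \eqref{PE} holds for $\Phi(u)=u^2$ with a uniform constant.
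\item[$(2)$] There is a uniform $\vv_0>0$, independent of $\ell$, such that if $\vv\le\vv_0$, then \eqref{PE}--\eqref{HC} hold for all $\Phi$ with a uniform constant.
\end{enumerate}\end{thm}

Part (1) applies to the discrete stochastic heat equation with any positive mass. It fails at $\gamma=K$: for $b_i(x)=-Kx_i+\frac K{|I|-1}\sum_{j\ne i}x_j$, the sum $\sum_iX^i$ is a L\'evy process. Part (2) covers interactions of sublinear growth for every $\gamma<K$, and interactions of linear growth at weak coupling.

The next result allows $D>0$, so that the single-site drift may have several wells.

\begin{thm}\label{T3} Assume {\rm(I)} or {\rm(II)}, and $H_{ij}=J_{ij}$ for $i\ne j$. There is a uniform $\gamma_0>0$, independent of $\gamma$, such that if $\gamma\le\gamma_0$, then $P_t$ has a unique invariant probability measure $\mu$ and \eqref{PE} holds with a uniform constant. In case {\rm(II)}, so do \eqref{LS} and \eqref{HC}.\end{thm}

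\paragraph{Remark 1.1.} (1) The argument of \cite{W1} requires that the flow map the L\'evy measure to one dominated by it. A condition of the same kind is used for linear equations in \cite{RW,GI,AFP}; see \cite{Du} for a related use of bi-Lipschitz maps in discrete time. For \eqref{SDE} the L\'evy measure lives on the union of the spaces $\R^de_i$, and interaction moves it off this set. Inequalities for such singular forms with an explicitly given measure are studied in \cite{JW}. To our knowledge, no dimension-free inequality was known for the invariant measure of a nonlinear interacting system of the form \eqref{SDE}. For Brownian gradient systems, see \cite{Z,GLWZ}.

(2) Xu and Zegarli\'nski \cite{XZ} proved pointwise exponential mixing, for smooth local observables, of stable spin systems with $\alpha>1$ under a condition like (A2). They noted that the log-Sobolev inequality is not available there. Wang \cite[Remark 3.1]{W2} pointed out the lack of results for jump SDEs which are dissipative only at large distances. Theorem \ref{T3} gives such a result, already for one site.

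(3) We have not optimized the constants. Noises with bounded jumps, which are allowed in \cite{W1}, are excluded by \eqref{N}.

\medskip

For stable noise, the condition $\vv=0$ is necessary even for two sites.

\begin{prop}\label{P4} Let $d=1$, $I=\{1,2\}$, and let $L^1,L^2$ be symmetric $\alpha$-stable. Let $b_1(x)=-x_1$ and $b_2(x)=-x_2+g(x_1)$, where $g\in C^2(\R)$, $0\le g'\le\gamma<1$ and $g''$ is bounded. Then \eqref{PE} holds for $\Phi(u)=u^2$ and some $C$ if and only if $g$ is bounded.\end{prop}

\begin{cor}\label{C5} Let $I$ be countable, and let $b$ be given by \eqref{EX} with $V$ bounded. Assume {\rm(A1)--(A4)}, $D=0$ and {\rm(I)}. Then \eqref{SDE} is uniquely solvable from every point of $E$ and has a unique invariant probability measure. The first inequality in \eqref{PE} holds for cylindrical $f\in C_b^1$ with $\inf f>0$, and the second for all $f\in\B_b^+$.\end{cor}

As in \cite{W1}, we start from the $\Phi$-entropy inequality on Poisson space \cite{Wu,Ch} and follow the effect of one additional jump. Its effect on its own site is handled by the change of variables of \cite{W1}. The difficulty is its effect on all the other sites. We reveal the noise in layers, so that the unrevealed part is always a family of gamma processes. Integration by parts in their total masses turns a displacement of many sites into a sum of single-site differences, at a cost depending only on its $\ell^1$ size.

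Section 2 contains this integration by parts, and Section 3 the semigroup inequality. Theorems \ref{T1} and \ref{T2} are proved in Section 4, and Theorem \ref{T3} in Section 5. Section 6 contains the two remaining proofs.

\section{Integration by parts and shift Harnack inequality}

Integration by parts in the jump sizes goes back to Bismut \cite{Bi}; see \cite{W3} for shift Harnack inequalities for jump SDEs. We need a version with bounded weights and no dependence on $I$.

Let $0<r\le1$. Let $\xi=(\xi^+,\xi^-)\in E^2$ have independent scalar coordinates, each exponentially distributed with mean $r$. For $V\in E^2$ define $|V|\in\R^I$ by $|V|_k=|V^+_k|+|V^-_k|$, and let $\|V\|_1=\sum_k|V|_k$. For a $C^1$ function $U$ on $E^2$ put
$$\|U\|_*=\sup|U|+\sup_{\|V\|_1\le1}\sup|\partial_VU|.$$
Fix a non-negative matrix $B$ with $\|B\|\le1/(6\sqrt d)$. Let $\Y$ be the set of $Y\in C^2(E^2;E)$ such that, at every point and for all $V,W\in E^2$,
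\begin{equation}\label{Y}|\partial_VY_j-(V_j^+-V_j^-)|\le(B|V|)_j,\qquad\sum_j\sup_{\|V\|_1\le1}|\partial_W\partial_VY_j|\le\|W\|_1.\end{equation}
The set $\Y$ is convex and stable under adding constants. With $\Av$ denoting the Lebesgue average over $y\in\R^d$, set
$$O^r_jf(x)=\Av_{|y|\le r}|f(x+ye_j)-f(x)|.$$

\begin{lem}\label{L1} There is $c_0\ge1$, depending only on $d$, with the following property. Let $Y,Y'\in\Y$ with $\|Y'_j-Y_j\|_*\le q_j$, and let $M\ge\exp[c_0\sum_jq_j/r]$. Then, evaluating $Y,Y'$ at $\xi$,
\begin{align}\E g(Y')&\le M\,\E g(Y),&&g\ge0\text{ measurable},\label{H}\\
|\E f(Y')-\E f(Y)|&\le\frac{c_0M}r\sum_jq_j\,\E O^r_jf(Y),&&f\in C_b^1(E).\label{O}\end{align}\end{lem}

\begin{proof} In this proof $c$ denotes constants depending only on $d$. Fix $j$ and $v=ye_j$ with $|y|=1$.

(a) We construct a vector field $W$ on $E^2$ with non-negative scalar coordinates such that
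\begin{equation}\label{W}\partial_WY=v,\qquad\|W\|_1\le6\sqrt d,\qquad|\mathrm{div}\,W|\le c.\end{equation}
Let $A^\pm=\pm\nabla_{\xi^\pm}Y$. By \eqref{Y}, the norms of the $d\times d$ blocks of $A^\pm-\Id$ are dominated by the entries of $B$. Hence those of $(A^+)^{-1}$ are dominated by the entries of $(\Id-B)^{-1}$. Let $1_j\in\R^I$ be the indicator of $j$, and let $\chi=\sum_{n\ge0}((1+2\sqrt d)B)^n1_j$. Then $\sum_k\chi_k\le2$. Put
$$W^-_k=\chi_k(1,\dots,1),\qquad W^+=(A^+)^{-1}(A^-W^-+v).$$
Then $\partial_WY=v$. Since $W^+-W^-=(A^+)^{-1}\{(A^--A^+)W^-+v\}$,
$$|W^+_k-W^-_k|\le\big((\Id-B)^{-1}(2\sqrt d\,B\chi+1_j)\big)_k=\chi_k.$$
So the coordinates of $W^+$ are non-negative and $\|W\|_1\le6\sqrt d$. Differentiating $\partial_WY=v$ in a direction $V=(V^+,0)$ gives $\partial_VW^+=-(A^+)^{-1}\nabla^2Y(W,V)$. As $W^-$ is constant, taking the trace yields
$$|\mathrm{div}\,W|\le d\,\|(\Id-B)^{-1}\|\sum_k\sup_{\|V\|_1\le1}|\nabla^2Y_k(W,V)|\le2d\|W\|_1.$$

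(b) For $0\le\phi\in C_b^1$ and a scalar coordinate $\xi_l$,
$$\E\partial_l\phi=r^{-1}\big(\E\phi-\E\phi|_{\xi_l=0}\big)\le r^{-1}\E\phi.$$
Let $U$ and $f$ be non-negative and in $C_b^1$. Apply this to $\phi=W_lUf(Y)\ge0$ and sum over $l$. By \eqref{W} we get $\E[U(\partial_vf)(Y)]\le cr^{-1}\|U\|_*\E f(Y)$. The same holds for $-v$. A general $U$ equals $(U+\sup|U|)-\sup|U|$. A general $f$ is the difference of the functions $(\sqrt{f^2+s}\pm f)/2$, and we let $s\downarrow0$. Thus
\begin{equation}\label{IBP}|\E[U(\partial_vf)(Y)]|\le cr^{-1}\|U\|_*\E|f(Y)|,\qquad U,f\in C_b^1.\end{equation}
Let $f_r$ be the standard mollification of $f$ in the variable $x_j$ at scale $r$. Then $|f-f_r|\le cO^r_jf$ and $|\partial_vf_r|\le cr^{-1}O^r_jf$. Applying \eqref{IBP} to $f-f_r$ gives
\begin{equation}\label{IBP2}|\E[U(\partial_vf)(Y)]|\le cr^{-1}\|U\|_*\E O^r_jf(Y).\end{equation}

(c) Let $Y^\theta=(1-\theta)Y+\theta Y'\in\Y$. Then
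$$\frac{\d}{\d\theta}\E f(Y^\theta)=\sum_j\E\langle Y'_j-Y_j,\nabla_jf(Y^\theta)\rangle.$$
For $f\ge0$, \eqref{IBP} and Gronwall's lemma give $\E f(Y^\theta)\le M\E f(Y)$ for $\theta\in[0,1]$. This extends to non-negative measurable functions and proves \eqref{H}. Using \eqref{IBP2} instead, and then this bound for $O_j^rf$, we obtain \eqref{O}.\end{proof}

\section{The semigroup $\Phi$-entropy inequality}

We treat \eqref{PE} and \eqref{LS} together, so $(\Phi,\Lambda)$ stands either for $(\Phi,\Psi)$ or for $(u\log u,\Upsilon)$. In both cases $\Lambda$ is jointly convex. From now on $C$ denotes uniform constants, and $C^1_{b,+}=\{f\in C_b^1(E):\inf f>0\}$.

\begin{lem}\label{L2} Let $u,u',v>0$.
\begin{enumerate}
\item[$(1)$] $\frac12\Phi''(u+v)(u-v)^2\le\Lambda(u,v)\le\Phi''(v)(u-v)^2$.
\item[$(2)$] If $u'\le Mu$ with $M\ge1$, then $\Lambda(u',v)\le12M^2\{\Lambda(u,v)+\Phi''(u+v)(u'-u)^2\}$.
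\item[$(3)$] If $U,V$ are bounded positive random variables with $\E(U+V)\le cv$ and $c\ge1$, then $\Phi''(v)(\E|U-V|)^2\le2c\,\E\Lambda(U,V)$.
\end{enumerate}\end{lem}

\begin{proof} The function $(v,y)\mapsto\Phi''(v)y^2=\lim_{s\to0}2s^{-2}\Psi(v+sy,v)$ is jointly convex. Hence $1/\Phi''(v)=\sup_y\{2y-\Phi''(v)y^2\}$ is concave and positive on $(0,\infty)$, and it is finite because $\Phi$ is not affine. It follows that $\Phi''$ is non-increasing and $v\Phi''(v)$ is non-decreasing.

For $\Upsilon$, (1) is immediate. For $\Psi$ it follows from
\begin{equation}\label{Tay}\Psi(u,v)=(u-v)^2\int_0^1(1-\theta)\Phi''\big((1-\theta)v+\theta u\big)\d\theta,\end{equation}
since $(1-\theta)\Phi''((1-\theta)v)\le\Phi''(v)$. Assertion (3) follows from $\Phi''(v)\le c\Phi''(\E(U+V))$, Jensen's inequality for $\Phi''(v)y^2$, and (1).

If $u\le2v$, then $\Phi''(v)\le3\Phi''(u+v)$, and (2) follows from (1). Let $u>2v$. For $\Upsilon$, use $\Upsilon(u',v)\le2\Upsilon(u,v)+2(u'-u)^2/u$. For $\Psi$ and $u'\le v$,
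$$\Psi(u',v)\le2\Phi''(2v)v^2\le4\Psi(2v,v)\le4\Psi(u,v).$$
For $\Psi$ and $u'>v$ we have $u'-v\le2M(u-v)$. On $y>0$, $\Psi(v+y,v)$ is increasing, while $\Psi(v+y,v)/y^2$ is non-increasing by \eqref{Tay}. Hence $\Psi(u',v)\le4M^2\Psi(u,v)$.\end{proof}

\paragraph{Constants.} Note that $K\le h$. Put
$$\gamma'=\min\{2\gamma,(K+\gamma)/2\},\qquad\eta=K-\gamma',\qquad\Pi=\sum_{n\ge0}(J/\gamma')^n.$$
Then $\|\Pi\|\le2K/(K-\gamma)$, and $\e^{tJ}J\le\gamma'\e^{\gamma't}\Pi$ entrywise. Let $\bar g=\max\{20,10K/(K-\gamma)\}$ and $c_1=c_0\bar g$. Choose $\tau\in(0,1]$ such that
\begin{equation}\label{tau}\e^{h\tau}\le1+\frac1{12d},\qquad384c_1\sqrt d\,h\tau\le1.\end{equation}
Let $H^\circ$ be $H$ with its diagonal replaced by $0$, and let $h^\circ\in(0,h]$ be a bound for $\|H^\circ\|$. Set
$$G=\Pi+\e^{\tau H}\big(H\Pi/h+H^\circ/h^\circ\big).$$
Then $G\ge\Id$ entrywise and $\|G\|\le5\|\Pi\|\le\bar g$.

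\paragraph{Layers of the noise.} Fix $X_0=x$ and $T\ge\tau$. Let $N$ be the Poisson measure of jumps on $I\times[0,T]\times\R^d$. Let $\a$ run over the $2d$ signed coordinate vectors of $\R^d$, and let $\sigma_\a$ be the uniform distribution on the cap $\{|\theta|=1,\ |\theta-\a|\le1/(12d)\}$. In polar coordinates $z=u\theta$, define
$$g_r(\d s,\d z)=1_{[T-\tau,T]}(s)\frac{\d s}\tau\sum_\a\sigma_\a(\d\theta)\frac{\e^{-u/r}}u\,\d u.$$
Since $\alpha>0$, by \eqref{N} there is a uniform $r_0\le1\wedge(8\beta)^{-1}$ with $g_{r_0}\le\frac12\d s\,\nu(\d z)$. Let $r_n=2^{-n}r_0$. We realize $N$ as the sum of independent Poisson measures $N_n$, $n\ge0$, whose intensities at each site are
$$\lambda_0=\d s\,\nu(\d z)-g_{r_0},\qquad\lambda_n=g_{r_{n-1}}-g_{r_n}\quad(n\ge1).$$
From $u^{-1}(\e^{-u/2r}-\e^{-u/r})\le(2r)^{-1}\e^{-u/2r}$ and $\e^{-u/8r_n}\le\rho(u)$ we get
\begin{equation}\label{lam}\lambda_n\le Cr_n^\alpha\,\e^{-|z|/4r_n}1_{[T-\tau,T]}(s)\,\d s\,\nu(\d z),\qquad n\ge1.\end{equation}

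Fix a level $n$, and let $\F_n=\sigma(N_0,\dots,N_n)$. The remaining noise $\sum_{l>n}N_l$ has intensity $g_{r_n}$. For each site $k$ and each cap $\a$, its points define a gamma random measure $\sum u\,\delta_{(s,\theta)}$ of total shape $1$. The mass $\xi_{k,\a}$ of such a measure is exponential with mean $r_n$ and is independent of the normalized measure \cite{Fe}. Let $\G_n$ be generated by $\F_n$ and all the normalized measures. Then
\begin{equation}\label{Lxi}L^k_u=\bar L^k_u+\sum_\a\xi_{k,\a}\vartheta_{k,\a}(u),\qquad u\in[0,T],\end{equation}
where $\bar L$ and $\vartheta$ are $\G_n$-measurable, $|\vartheta|\le1$, $\vartheta(u)=0$ for $u<T-\tau$, and $|\vartheta_{k,\a}(T)-\a|\le1/(12d)$. Group the masses into $\xi^\pm\in E$ according to the sign of $\a$. Given $\G_n$, the vector $\xi$ is as in Section 2 with $r=r_n$. We use \eqref{Lxi} to define the noise for all $\xi\in E^2$, and we write $\E_n=\E[\,\cdot\,|\G_n]$.

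\paragraph{One additional jump.} Let $X'$ be the solution driven by $N+\delta_{(i,s,z)}$, and let $t=T-s$ be the age of this jump. Define $w_u=0$ for $u<s$, and
$$\dot w_u=b_i(X_u+w_ue_i)-b_i(X_u)\quad(u\ge s),\qquad w_s=z.$$
Put $\tilde X=X+we_i$ and $R=X'-\tilde X$. Then $R_u=0$ for $u\le s$, and for $u\ge s$
\begin{equation}\label{R}\dot R^j=b_j(X')-b_j(\tilde X)+1_{\{j\ne i\}}\big(b_j(\tilde X)-b_j(X)\big).\end{equation}
For fixed noise, $z\mapsto w_T$ is a diffeomorphism of $\R^d$. By (A1) and (A3),
\begin{equation}\label{w}\det\nabla_zw_T\ge\e^{-K_1dt},\qquad\e^{-K_1t}|z|\le|w_T|\le\min\{\e^{ht}|z|,\ D\vee\e^{-Kt}|z|\}.\end{equation}

\begin{lem}\label{L3} Given $\G_n$, the maps $\xi\mapsto X_T,X'_T,\tilde X_T$ belong to $\Y$ with $B=\sqrt d\,\{\e^{\tau H}-(1-\frac1{12d})\Id\}$. Suppose that $|R^j_u|\le k\Pi_{ji}$ and $|w_u|\le m$ for all $\xi$, all $j$ and all $u\in[s\vee(T-\tau),T]$. Then
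$$\|w_T\|_*\le2m,\qquad\|R^j_T\|_*\le Q_0G_{ji},\qquad\text{where }Q_0:=k+3\sqrt d\,\tau h^\circ(1\wedge m).$$\end{lem}

\begin{proof} Let $Z$ range over the three processes. Up to a term independent of $\xi$, each component $Z^j_u$ equals $L_u^j+\int_0^ub_j(\bar Z)$, where $\bar Z$ is again one of the three. All $\xi$-derivatives vanish before time $T-\tau$, and $|\partial_VL^j_u|\le\sqrt d\,|V|_j$. Gronwall's lemma for the vector $(\max_Z|\partial_VZ^j_u|)_j$ gives
$$|\partial_VZ^j_u|\le\sqrt d\,(\e^{\tau H}|V|)_j,\qquad|\partial_VZ_T^j-\partial_VL^j_T|\le\sqrt d\,\big((\e^{\tau H}-\Id)|V|\big)_j.$$
This proves the first condition in \eqref{Y}, and $\|B\|\le1/(6\sqrt d)$ by \eqref{tau}.

From now on let $\|V\|_1\le1$, so that $|\partial_VZ^j|\le2\sqrt d$. By (A3),
$$|\nabla^2b_j(Z)(\partial_WZ,\partial_VZ)|\le2d\,(H\e^{\tau H}|W|)_j.$$
Gronwall's lemma yields $|\partial_W\partial_VZ^j_T|\le2d\tau(H\e^{2\tau H}|W|)_j$. By \eqref{tau} the sum over $j$ is at most $\|W\|_1$, which is the second condition in \eqref{Y}.

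For two of the processes, (A3) also gives
$$|\partial_V\{b_j(Z)-b_j(\bar Z)\}|\le\sum_lH_{jl}\big\{|\partial_V(Z^l-\bar Z^l)|+2\sqrt d\,(1\wedge|Z^l-\bar Z^l|)\big\}.$$
For the equation of $w$ this yields $|\partial_Vw|\le2\sqrt d\,(\e^{h\tau}-1)(1\wedge m)\le1\wedge m$. For \eqref{R}, on $[s\vee(T-\tau),T]$, it then yields
$$|\partial_V\dot R^j|\le\sum_lH_{jl}|\partial_VR^l|+3\sqrt d\,\big(kH\Pi+(1\wedge m)H^\circ\big)_{ji}.$$
Hence $|\partial_VR_T^j|\le3\sqrt d\,\tau\big(\e^{\tau H}\{kH\Pi+(1\wedge m)H^\circ\}\big)_{ji}$. The claim follows since $3\sqrt d\,\tau h\le1$.\end{proof}

Taking $n=0$ in \eqref{H}, we obtain the shift Harnack inequality
\begin{equation}\label{SH}P_T\big(g(\cdot+\zeta)\big)\le\e^{c_0\|\zeta\|_1/r_0}P_Tg,\qquad g\ge0,\ \zeta\in E,\ T\ge\tau.\end{equation}

We now choose $k$ and $m$. Let $\omega(u)=u\wedge(\ell+\vv u)$. Let $\lambda=-K$ if $D=0$; in general we may take $\lambda=h$. By \eqref{R}, for almost every time,
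$$\frac{\d}{\d u}|R^j|\le\lambda|R^j|+\sum_lJ_{jl}|R^l|+J_{ji}\,\omega(|w|).$$
Comparison with the corresponding linear system gives, for all $t'\ge0$,
$$|R^j_{s+t'}|\le\Pi_{ji}\,\gamma'\int_0^{t'}\e^{(\lambda+\gamma')(t'-u)}\omega(|w_{s+u}|)\,\d u.$$
Recall that $\e^{K\tau}\le2$. If $D=0$, we may therefore take
\begin{equation}\label{km1}m=2|z|\e^{-Kt},\qquad k=2\min\big\{|z|(\e^{-\eta t}-\e^{-Kt}),\ K\ell/\eta+\vv|z|(1-\e^{-Kt})\big\}.\end{equation}
For any $D$, if $\gamma\le K/2$, we may take
\begin{equation}\label{km2}m=\min\{\e^{ht}|z|,\ D\vee2|z|\e^{-Kt}\},\qquad k=2\gamma t\e^{3ht}\omega(|z|).\end{equation}
Let $\vv_0=\beta r_0/(24c_1)$. We work in one of two situations.
\begin{itemize}
\item[(S1)] $D=0$, and either (I) holds, or (II) holds with $\vv\le\vv_0$. We use \eqref{km1}.
\item[(S2)] $\gamma\le K/2$, and either (I) holds with $2\gamma T\e^{3hT}\ell\le1$, or (II) holds with $\gamma t\e^{3ht}\le\vv_0(1-\e^{-Kt})$ for $t\in[0,T]$. We use \eqref{km2}.
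\end{itemize}
In (S2), the constants $\tau,r_0,\vv_0$ and $C$ are independent of $\gamma$ and $T$. We write $C_T$ for a constant which is uniform in (S1) but may also depend on $T$ in (S2).

Call the jump \emph{short} if $n=0$ and $|z|\le(1\vee D)\e^{Kt}$, and \emph{long} otherwise. Set
$$(\hat X,Q)=(\tilde X_T,Q_0)\ \text{ for a long jump},\qquad(\hat X,Q)=(X_T,Q_0+2m)\ \text{ for a short jump},$$
and let $M=\exp[c_1Q/r_n]$. By Lemma \ref{L3},
\begin{equation}\label{Q}\begin{split}&\|(X'_T-\hat X)_j\|_*\le QG_{ji},\qquad\|(X'_T-X_T)_j\|_*\le(k+3m)G_{ji},\\&Q\le k+3m\le C_T|z|\e^{-\eta t}.\end{split}\end{equation}
A short jump has $m\le2(1\vee D)$. Hence, at level $n=0$,
\begin{equation}\label{M0}Q,\,M\le C\ \text{ in case (I)},\qquad M^6\le C\e^{\beta|z|(1-\e^{-Kt})/2}\ \text{ in case (II)}.\end{equation}
At a level $n\ge1$ only ages $t\le\tau$ occur. Then $k\le2h\tau|z|$ and $m\le2|z|$, so that by \eqref{tau}
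\begin{equation}\label{M1}Q\le8\sqrt d\,h\tau|z|,\qquad M^6\le\e^{|z|/8r_n}.\end{equation}

Let $f\in C^1_{b,+}$, $F=\E_nf(X_T)$ and $F'=\E_nf(X'_T)$. Put $S^r_jf=\Av_{|y|\le r}\Lambda_{j,y}f$. By \eqref{N},
\begin{equation}\label{S}\sum_jS^r_jf\le Cr^\alpha\Gamma_\Lambda f,\qquad r\le1.\end{equation}
The following is the key estimate.

\begin{lem}\label{L4} Fix $n$ and $s$, and let $r=r_n$. Let $p,A\ge0$ be deterministic functions on $\R^d$. Suppose that, for every $i$ and every realization of the noise, the image of $1_{\rm long}\,pM^6\nu$ under $z\mapsto w_T$ is at most $A\nu$. Put $\bar A=r^{-2}\int pM^4Q^2\,\d\nu$. Then
$$\sum_i\int p(z)\,\E\Lambda(F',F)\,\nu(\d z)\le C\sum_i\int A(y)\,P_T\Lambda_{i,y}f\,\nu(\d y)+C\bar A\sum_jP_TS^r_jf.$$\end{lem}

\begin{proof} Write $X=X_T$, $\hat X=X+\hat we_i$ and $\hat F=\E_nf(\hat X)$. By Lemma \ref{L1} and \eqref{Q},
\begin{equation}\label{K1}F'\le M\hat F,\qquad|F'-\hat F|\le\frac{c_0MQ}r\sum_jG_{ji}\,\E_nO^r_jf(\hat X).\end{equation}
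We move the base point from $\hat X$ back to $X$ along the other three sides of a parallelogram:
$$|f(\hat X+ye_j)-f(\hat X)|\le|f(\hat X+ye_j)-f(X+ye_j)|+|f(X+ye_j)-f(X)|+|f(\hat X)-f(X)|.$$
For $|y|\le r$, \eqref{H} shows that each of the four values of $f$ has $\E_n$-mean at most $\e^{c_0}(\hat F+F)$. So Lemma \ref{L2}(3), with $y$ uniformly distributed in the ball, gives
\begin{equation}\label{K2}\begin{split}&\Phi''(\hat F+F)\big(\E_nO^r_jf(\hat X)\big)^2\le C\,\E_n\big[S^r_jf(X)+\Delta_j\big],\\&\Delta_j:=\Lambda_{i,\hat w}f(X)+\Av_{|y|\le r}\Lambda_{i,\hat w}f(X+ye_j).\end{split}\end{equation}
By convexity, $\Lambda(\hat F,F)\le\E_n\Lambda_{i,\hat w}f(X)\le\sum_jG_{ji}\E_n\Delta_j$. Combine this with Lemma \ref{L2}(2), \eqref{K1}, \eqref{K2} and the Cauchy--Schwarz inequality. Since $Q/r\le M$, we obtain
$$\Lambda(F',F)\le CM^6\sum_jG_{ji}\E_n\Delta_j+CM^4\frac{Q^2}{r^2}\sum_jG_{ji}\E_nS^r_jf(X).$$
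Take expectations and integrate against $p\,\nu$. After summation over $i$, the second term is at most $C\bar A\sum_jP_TS^r_jf$.

The first term vanishes for short jumps. For long jumps, fix the noise and change variables from $z$ to $w_T$; note that $X$ does not depend on $z$. The first subscript $i$ and the jump in $\Lambda_{i,\cdot}f$ are now deterministic, so \eqref{SH} removes the shifts $ye_j$ at the cost of a factor $\e^{c_0}$. Finally, use $\sum_jG_{ji}\le\bar g$.\end{proof}

Let us compute $A$ at level $0$. Put $\varkappa=K(d+\alpha)-K_1d$. For a long jump and $y=w_T$, \eqref{w} gives
$$\e^{Kt}(1\vee|y|)\le|z|\le\e^{K_1t}|y|.$$
By \eqref{N} and \eqref{w}, the image of $\nu$ has density at most $C\e^{-\varkappa t}\rho(|z|)/\rho(|y|)$ with respect to $\nu$ at $y$. In case (I) we have $\varkappa>0$, and by \eqref{M0} we may take
\begin{equation}\label{A1}p=1,\qquad A(y)=C\e^{-\varkappa t}.\end{equation}
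In case (II), $\rho(|z|)/\rho(|y|)\le\e^{-\beta|z|(1-\e^{-Kt})}$, and
$$|z|(1-\e^{-Kt})\ge\tfrac12(\e^{Kt}-1)+\tfrac12Kt|y|.$$
The factor $\exp[-\beta(\e^{Kt}-1)/4]$ absorbs $\e^{(K_1-\varkappa)t}$. So by \eqref{M0} we may take
\begin{equation}\label{A2}p(z)=1+|z|,\qquad A(y)=C|y|\e^{-\beta Kt|y|/4}.\end{equation}
In both cases $\int_0^\infty A(y)\,\d t\le C$ and $A(y)\le C/t$, uniformly in $y$. Moreover, by \eqref{Q} and \eqref{M0},
\begin{equation}\label{Abar}\bar A\le C_T,\qquad\int_0^T\bar A\,\d t\le C_T.\end{equation}
Indeed, in case (I) the integral $\int\nu(\d z)\int_0^\infty1\wedge(|z|\e^{-\eta t})^2\d t$ is finite, and in case (II) so is $\int(1+|z|)|z|^2\e^{\beta|z|/2}\nu(\d z)$.

\begin{thm}\label{T4} Assume {\rm(S1)} or {\rm(S2)}. Let $\Lambda=\Psi$ in case {\rm(I)}, and $\Lambda\in\{\Psi,\Upsilon\}$ in case {\rm(II)}. Then
$$\Ent^\Phi_{P_T}(f)\le C_TP_T\Gamma_\Lambda f,\qquad f\in C^1_{b,+}.$$\end{thm}

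\begin{proof} We use the inequality of Wu \cite{Wu} and Chafa\"i \cite[\S5.1]{Ch}. It states that for a Poisson measure $N$ with $\sigma$-finite intensity $\lambda$, and a bounded functional $\varphi$ with $\inf\varphi>0$,
$$\E\Phi(\varphi(N))-\Phi(\E\varphi(N))\le\E\int\Psi\big(\varphi(N+\delta_a),\varphi(N)\big)\lambda(\d a).$$
Apply it, given $\F_{n-1}$, to $\E[f(X_T)|\F_n]$ as a functional of $N_n$; here $\F_{-1}$ is trivial. By convexity of $\Psi$, the right-hand side increases when $\F_n$ is replaced by $\G_n$. Summing over $n$ and using martingale convergence, we get
\begin{equation}\label{Wu}\Ent^\Phi_{P_T}(f)(x)\le\sum_{n\ge0}\sum_i\int\E\Psi(F',F)\,\lambda_n(\d s,\d z).\end{equation}
For $\Phi(u)=u\log u$ we have $\Psi(u,v)\le C(1+\log^+(u/v))\Upsilon(u,v)$. By \eqref{H} and \eqref{Q}, $\log(F'/F)\le C_T|z|/r_n$. Hence $\Psi(F',F)\le C_T(1+|z|/r_n)\Upsilon(F',F)$.

It follows from Lemma \ref{L4}, \eqref{S} and \eqref{A1}--\eqref{Abar} that the term $n=0$ in \eqref{Wu} is at most $C_TP_T\Gamma_\Lambda f$.

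Let $n\ge1$. In view of \eqref{lam}, take $p(z)=r_n^\alpha(1+|z|/r_n)\e^{-|z|/4r_n}$. By \eqref{M1}, $pM^6\le Cr_n^\alpha$ and
$$\bar A\le Cr_n^{\alpha-2}\int|z|^2(1+|z|/r_n)\e^{-|z|/8r_n}\nu(\d z)\le C.$$
Since $t\le\tau$, \eqref{w} gives $|w_T|\le2|z|$ and $|w_T|\le D\vee|z|$. The latter implies $\rho(|z|)\le\e^{\beta D}\rho(|w_T|)$. So the image of $\nu$ is at most $C\nu$, and we may take $A=Cr_n^\alpha$. By Lemma \ref{L4} and \eqref{S}, the $n$-th term of \eqref{Wu} is at most $C_Tr_n^\alpha P_T\Gamma_\Lambda f$. These bounds are summable.\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

By (A1) and (A2), $\langle b(x),x\rangle\le c-(K-\gamma)|x|^2/2$ for some $c$ depending on $b$ and $I$. Also, $\int_{|z|>1}\log|z|\,\nu(\d z)<\infty$. By \cite[Corollary 1.4]{W1}, these two properties imply that $P_t$ has an invariant probability measure $\mu$.

\begin{lem}\label{L5} Let $\pi=\mu$, or $\pi=P_T(x,\cdot)$ with $T\ge\tau$. If $\Ent^\Phi_\pi(f)\le C\pi(\Gamma_\Lambda f)$ for $f\in C^1_{b,+}$, then the same holds for $f\in\B_b^+$. The first inequality in \eqref{PE} implies the second, and \eqref{LS} implies \eqref{HC}.\end{lem}

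\begin{proof} The measure $\pi$ satisfies \eqref{SH}; for $\mu$ this follows by invariance. In particular, $\pi$ is absolutely continuous. Let $f_\delta$ be a mollification of $f+\delta$ by a kernel supported in $\{\|\zeta\|_1\le\delta\}$. By convexity, \eqref{SH} and $\Lambda(u+\delta,v+\delta)\le\Lambda(u,v)$,
$$\pi(\Gamma_\Lambda f_\delta)\le\e^{c_0\delta/r_0}\pi(\Gamma_\Lambda f).$$
Letting $\delta\downarrow0$ proves the first claim.

Let $f\in C^1_{b,+}$ and let $X$ be stationary. The bounded martingale $P_{t-s}f(X_s)$, $s\le t$, is purely discontinuous, because the filtration is generated by $X_0$ and a Poisson measure. It\^o's formula gives, for every convex $\Phi\in C^2((0,\infty))$,
\begin{equation}\label{Ito}\mu(\Phi(f))-\mu(\Phi(P_tf))=\int_0^t\mu(\Gamma_\Psi P_sf)\,\d s.\end{equation}
The integrand is continuous, since $P_sf$ is Lipschitz locally uniformly in $s$. This gives the decay in \eqref{PE}, which extends to $\B_b^+$ by approximation in $L^1(\mu)$.

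The last claim is Gross's argument \cite{Gr}. For $q\ge2$, the Bregman divergence $\Psi_q$ of $u^q$ satisfies $\Psi_q(u,v)\ge\Upsilon(u^q,v^q)$, by the arithmetic--geometric mean inequality. Let $q=2\e^{t/C}$ and $g=P_tf$. By \eqref{Ito} and \eqref{LS},
$$\frac{\d}{\d t}\log\|g\|_{L^q(\mu)}=\frac{C^{-1}\Ent_\mu(g^q)-\mu(\Gamma_{\Psi_q}g)}{q\,\mu(g^q)}\le0.$$
This proves hypercontractivity. Take $f=\e^{\phi/2}$ with $\phi$ bounded, and use $P_tf\ge\e^{P_t\phi/2}$. We get $\e^{-t/C}\log\mu(\exp[\e^{t/C}P_t\phi])\le\log\mu(\e^\phi)$. By the variational formula for $\mathrm H$,
$$\pi(P_t\phi)-\log\mu(\e^\phi)\le\e^{-t/C}\,\mathrm H(\pi|\mu)$$
for every probability measure $\pi$. Now take the supremum over $\phi$.\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}$(2)$] When $D=0$, (A1) and (A2) give
$$\|X_t(x)-X_t(y)\|_1\le\e^{-(K-\gamma)t}\|x-y\|_1.$$
So $\mu$ is unique, and $P_T(x,\cdot)\to\mu$ weakly. We are in situation (S1), so the constant in Theorem \ref{T4} is uniform. For $f\in C^1_{b,+}$ the function $\Gamma_\Lambda f$ is bounded and continuous. It remains to let $T\to\infty$ and apply Lemma \ref{L5}.\end{proof}

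\begin{proof}[Proof of Theorem \ref{T2}$(1)$] Let $\Phi(u)=u^2$, and use \eqref{km1} with $\ell=0$, $\vv=1$. As above, it suffices to prove $\Var f(X_T)\le CP_T\Gamma_\Psi f$ for $f\in C^1_{b,+}$ and $T\ge\tau$.

Let $N^*$ be the restriction of $N_0$ to $\{|z|>1\}$. In the proof of Theorem \ref{T4}, the restriction on $\vv$ was used only to bound $M$ for the points of $N^*$. Indeed, the other points of $N_0$ are short and have $Q\le C|z|\e^{-\eta t}\le C$. Running that proof conditionally on $N^*$ therefore gives
$$\E\,\Var\big(f(X_T)\,|\,N^*\big)\le CP_T\Gamma_\Psi f.$$
It remains to bound the variance of $\E[f(X_T)|N^*]$.

For a finite configuration $\sigma$, let $\varphi(\sigma)$ and $o_j(\sigma)$ be the expectations of $f(X_T)$ and $O^{r_0}_jf(X_T)$ when $N^*$ is replaced by $\sigma$. Divide $I\times[0,T]$ into cells $c=(i,l)$, where $l=\lfloor T-s\rfloor$. Put
$$\Xi_c=\e^{-2\eta l}\sum_jG_{ji}\,o_j^2.$$
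By \eqref{O} and \eqref{Q}, for $(i,s)\in c$ and $|z|\le1$,
\begin{equation}\label{loc}|\varphi(\sigma+\delta_{(i,s,z)})-\varphi(\sigma)|^2\le C|z|^2\,\Xi_c(\sigma).\end{equation}
Two jumps at the same $(i,s)$ act as their sum. So $z\mapsto\varphi(\sigma+\delta_{(i,s,z)})$ is Lipschitz, and its squared gradient is at most $C\,\Xi_c(\sigma+\delta_{(i,s,z)})$.

The weight $\varrho(u)=\e^{-\beta u}u^{-1-\alpha}$ satisfies $\beta\varrho\le-\varrho'$. Integration by parts gives Hardy's inequality
$$\int_1^\infty(\phi-\phi(1))^2\varrho\,\d u\le4\beta^{-2}\int_1^\infty(\phi')^2\varrho\,\d u$$
for bounded Lipschitz $\phi$. Apply it along rays, and use \eqref{loc} for $|z|=1$. Since $\lambda_0$ is comparable to $\d s\,\nu(\d z)$, a typical point $a$ of $N^*$ in the cell $c$ satisfies
\begin{equation}\label{Har}\E|\varphi(\sigma+\delta_a)-\varphi(\sigma)|^2\le C\,\E\big[\Xi_c(\sigma+\delta_a)+\Xi_c(\sigma)\big].\end{equation}

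The points of $N^*$ in $c$ are the first terms of an i.i.d.\ sequence $a_1,a_2,\dots$. Their number has a Poisson law $(p_n)$ with mean at most $\bar\nu:=\nu(|z|>1)$. Let $\sigma_n$ consist of $a_1,\dots,a_n$ and the points of $N^*$ outside $c$, and let $d_n=\varphi(\sigma_n)-\varphi(\sigma_{n-1})$. We have
$$\Big(\sum_{k\le n}d_k\Big)^2\le\sum_{k\le n}2^{n-k+1}d_k^2,\qquad p_n\le\frac{\bar\nu^{\,n-k}}{(n-k)!}\,p_k\quad(k\le n).$$
Together with \eqref{Har}, this gives
$$\E|\varphi(N^*)-\varphi(\sigma_0)|^2\le2\e^{2\bar\nu}\sum_{k\ge1}p_k\E d_k^2\le C\,\E\,\Xi_c(N^*).$$
The cells are independent. By the Efron--Stein inequality, Jensen's inequality and \eqref{S},
$$\Var\,\varphi(N^*)\le C\sum_c\E\,\Xi_c(N^*)\le C\sum_jP_T(O^{r_0}_jf)^2\le CP_T\Gamma_\Psi f.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{T3}}

We may assume $D\ge1$ and $\gamma\le K/2$. We use \eqref{km2} and $h^\circ=\gamma$. Let $\Lambda$ be as in Theorem \ref{T4}, let $f\in C^1_{b,+}$, and write $O_j,S_j$ for $O_j^{r_0},S_j^{r_0}$. In steps (a) and (b), constants do not depend on $\gamma$.

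(a) \emph{A pointwise contraction.} We use a concave distance together with moves by $\pm z$, an idea from the refined basic coupling of Luo and Wang \cite{LW}. Here the moves are made at the end of the time interval, so that the contraction holds conditionally on the noise.

Let $c_2=c_0/r_0$, $c_3=6c_2\sqrt{2D}$ and $\psi(u)=1-\e^{-c_3\sqrt u}$. Define
$$[f]_i(x)=\sup_{0<|z|\le5D}\frac{|f(x+ze_i)-f(x)|}{\psi(|z|)}.$$
Then $O_if\le[f]_i$, and $u\le C\psi(u)$ for $u\le5D$.

Take $T=\tau$, $s=0$, $n=0$ and $u:=|z|\le5D$, so that $X'$ is the solution from $x+ze_i$. By \eqref{km2}, $Q_0\le C\gamma u$ and $m\le2u$. Lemmas \ref{L1} and \ref{L3} give $\E g(\tilde X_\tau)\le C\E g(X_\tau)$ for $g\ge0$, and therefore
\begin{equation}\label{5a}|\E f(X'_\tau)-\E f(\tilde X_\tau)|\le C\gamma\,\psi(u)\sum_jG_{ji}P_\tau[f]_j(x).\end{equation}
Applied to the pair $X_\tau,X'_\tau$, the same lemmas give
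\begin{equation}\label{5b}[P_\tau f]_i\le C\sum_jG_{ji}P_\tau O_jf.\end{equation}

Next we construct a random vector $Z$ with $|Z|\le5D$ such that $X_\tau+Ze_i$ has the law of $\tilde X_\tau$, and
\begin{equation}\label{5c}\E[\psi(|Z|)\,|\,N]\le\psi(\theta_0u),\qquad\theta_0:=\e^{-K\tau}\vee0.95^2.\end{equation}
If $u>2D$, take $Z=w_\tau$ and use \eqref{w}.

Let $u\le2D$. By \eqref{H}, $\tilde X_\tau$ has a density $\pi$ such that $\pi(\cdot\pm ze_i)\ge\e^{-c_2u}\pi$ almost everywhere. Perform one Metropolis step from $y=\tilde X_\tau$: move to $y\pm ze_i$ with probability $\frac12\min\{1,\pi(y\pm ze_i)/\pi(y)\}$, and otherwise stay. This preserves $\pi$. The new position is $X_\tau+Ze_i$ with $Z\in\{w_\tau-z,\ w_\tau,\ w_\tau+z\}$.

By \eqref{tau}, $|w_\tau-z|\le u/12$. So $|Z|\le25u/12\le5D$ always. Moreover, $Z=w_\tau-z$ with conditional probability in $[\frac12\e^{-c_2u},\frac12]$. Hence
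\begin{align*}\E\big[\e^{-c_3\sqrt{|Z|}}\,\big|\,N\big]&\ge\tfrac12\e^{-c_2u-c_3\sqrt{u/12}}+\tfrac12\e^{-5c_3\sqrt{u/12}}\\
&\ge\e^{-(c_2u+c_3\sqrt{3u})/2}\ge\e^{-0.95c_3\sqrt u},\end{align*}
which is \eqref{5c}.

We have $\sup_{0<u\le5D}\psi(\theta_0u)/\psi(u)=1-c$ with a uniform $c>0$. By \eqref{5c},
$$|\E f(\tilde X_\tau)-\E f(X_\tau)|\le(1-c)\psi(u)P_\tau[f]_i(x).$$
Together with \eqref{5a}, this gives
$$[P_\tau f]_i\le\sum_j\Theta_{ji}P_\tau[f]_j,\qquad\Theta:=(1-c)\Id+C\gamma G.$$
Take $\gamma$ so small that $\|\Theta\|\le\theta:=1-c/2$. Iterating and using \eqref{5b}, we obtain
\begin{equation}\label{5d}[P_{n\tau}f]_i\le C\sum_j(G\Theta^{n-1})_{ji}P_{n\tau}O_jf,\qquad n\ge1.\end{equation}
In particular, $P_{n\tau}f\to\mu(f)$ pointwise, so $\mu$ is unique.

(b) \emph{Decay of the local energy.} Let $g=P_{n\tau}f$. By Lemma \ref{L2}(1), $S_ig\le\Phi''(g)[g]_i^2$. By Lemma \ref{L2}(3) and \eqref{SH}, $\Phi''(g)(P_{n\tau}O_jf)^2\le CP_{n\tau}S_jf$. Thus \eqref{5d}, the Cauchy--Schwarz inequality and \eqref{S} give
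\begin{equation}\label{5e}\sum_iS_i(P_{n\tau}f)\le C\theta^{2n}P_{n\tau}\Gamma_\Lambda f,\qquad n\ge0.\end{equation}

(c) \emph{Conclusion.} Let $T$ be a multiple of $\tau$ and assume (S2). Apply Lemma \ref{L4} with $n=0$ and $s=0$. By convexity, $\Lambda_{i,z}(P_Tf)(x)\le\E\Lambda(F',F)$. Since $p\ge1$, \eqref{A1}--\eqref{Abar} give
$$\Gamma_\Lambda(P_Tf)\le\frac CT\,P_T\Gamma_\Lambda f+C_T\sum_jP_TS_jf,$$
where $C$ is independent of $T$ and $\gamma$. First fix $T\ge2C$. Then choose $\gamma_0$ such that (S2) and the requirement in (a) hold for $\gamma\le\gamma_0$.

Let $a_n=\mu(\Gamma_\Lambda P_{nT}f)$. By the last inequality and \eqref{5e}, $a_{n+1}\le\frac12a_n+C_T\theta^{2n}a_0$. Hence $\sum_na_n\le C_Ta_0$. Since $P_{nT}f\to\mu(f)$, Theorem \ref{T4} yields
$$\Ent^\Phi_\mu(f)=\sum_{n\ge0}\mu\big(\Ent^\Phi_{P_T}(P_{nT}f)\big)\le C_T\sum_{n\ge0}a_n\le C_T\,\mu(\Gamma_\Lambda f).$$
As $T$ is uniform, Lemma \ref{L5} completes the proof.\qed

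\section{Proofs of Proposition \ref{P4} and Corollary \ref{C5}}

\begin{proof}[Proof of Proposition \ref{P4}] If $g$ is bounded, Theorem \ref{T1} applies. Otherwise, by the symmetry $x\mapsto-x$, we may assume $g(+\infty)=\infty$. Let $\phi$ be smooth and non-decreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $f(x)=\phi(x_1/R)\phi(x_2/S)$.

The first marginal of $\mu$ is $\alpha$-stable, so $\mu(f)\le\mu(x_1>R)\le CR^{-\alpha}$. By scaling, $\int\{\phi((u+z)/R)-\phi(u/R)\}^2\nu(\d z)\le CR^{-\alpha}$ for all $u$. Hence
\begin{equation}\label{6a}\mu(\Gamma_\Psi f)\le CR^{-\alpha}\{\mu(x_2>S)+S^{-\alpha}\}.\end{equation}

Let $X$ be stationary, and let $\bar L$ be $L^1$ without its jumps larger than $3\e^2R$. There is $A>0$ such that, for all large $R$, the event
$$|X_0|+\sup_{t\le2}\big(|\bar L_t|+|L^2_t|\big)\le A$$
has probability at least $1/2$. Independently of it, a jump of $L^1$ larger than $3\e^2R$ occurs in $[0,1]$ with probability at least $cR^{-\alpha}$. On the intersection of the two events, variation of constants gives $X^1\ge-3A$ on $[0,2]$ and $X^1\ge3R-3A\ge2R$ on $[1,2]$. Therefore
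$$X^2_2\ge-3A-|g(-3A)|+(1-\e^{-1})g(2R)\ge2S$$
once $R$ is large in terms of $S$.

Thus $\mu(f=1)\ge cR^{-\alpha}/2$, and $\Var_\mu(f)\ge cR^{-\alpha}/4$ for large $R$, with $c$ independent of $S$. By \eqref{6a}, the ratio $\mu(\Gamma_\Psi f)/\Var_\mu(f)$ tends to $0$ as $R\to\infty$ and then $S\to\infty$. So \eqref{PE} fails for the functions $1+f$.\end{proof}

\begin{proof}[Proof of Corollary \ref{C5}] Let $I_n\uparrow I$ be finite sets. Let $X^{(n)}$ solve the equations for $i\in I_n$, with the other coordinates frozen at $0$. Theorem \ref{T1} applies to the semigroup $P^{(n)}_t$ of $X^{(n)}$ and its invariant measure $\mu_n$, with one constant $C$.

Let $\Delta$ be the difference of two processes which both satisfy the $i$-th equation of \eqref{SDE}. Then
$$\frac{\d}{\d t}|\Delta^i|\le-K|\Delta^i|+\sum_jJ_{ij}(\ell\wedge|\Delta^j|).$$
Put $v_i=\limsup_{n,n'\to\infty}\sup|X^{(n),i}_t-X^{(n'),i}_t|$, where the supremum is over $t\ge0$, the common initial point and the noise. By Fatou's lemma, $v\le K^{-1}J(\ell\wedge v)$. So $v$ is bounded and $\sup v\le(\gamma/K)\sup v$, that is, $v=0$. Thus each coordinate of $X^{(n)}$ converges uniformly, and the limit solves \eqref{SDE}. The same argument gives uniqueness. With $v_i=\limsup_{t\to\infty}|X^i_t(x)-X^i_t(y)|$, it shows that two solutions approach each other coordinatewise.

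For bounded Lipschitz cylindrical $f$, it follows that $P^{(n)}_tf\to P_tf$ uniformly in $(t,x)$. In particular, $P_tf$ is continuous in the product topology. Since $\mu_n(f)=\lim_{t\to\infty}P_t^{(n)}f(0)$, the finite-dimensional marginals of $\mu_n$ are Cauchy in the bounded Lipschitz metric. So $\mu_n$ converges weakly to some $\mu$, which is invariant. It is the only invariant measure, because solutions approach each other.

For cylindrical $f\in C_b^1$ with $\inf f>0$, the function $\Gamma_\Psi f$ is bounded and continuous. Hence both inequalities in \eqref{PE} pass to the limit. The second extends to $\B_b^+$ by approximation in $L^1(\mu)$.\end{proof}

\end{document}
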